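\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ITL}{\mathit{ITL}}
\newcommand{\PITL}{\mathit{PITL}}
\newcommand{\DC}{\mathit{DC}}
\newcommand{\PDC}{\mathit{PDC}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Nat}{\mathit{Nat}}
\newcommand{\Seq}{\mathit{Seq}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Probabilistic Interval Temporal Logic and Duration Calculus:\\
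Completeness Relative to Non-Probabilistic Interval Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a finitary Hilbert-style proof system for probabilistic interval temporal logic with infinite intervals. On every class of frames it is complete relative to non-probabilistic interval temporal logic ($\ITL$), and it is strongly complete exactly when $\ITL$ is compact on the class. Guelev's completeness theorem concerns the class of all frames. For real-valued probabilities we also obtain completeness for countably additive models, and for those among them which obey the law of total probability exactly. In each of these semantics, probabilistic duration calculus has a finitary proof system which is complete relative to real-time $\ITL$ without probabilities. Such a system had been argued to be impossible.
\end{abstract}

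\section*{Introduction}

The \emph{duration calculus} ($\DC$, \cite{ZHR91}) extends \emph{interval temporal logic} ($\ITL$) by terms for the accumulated durations of states. Validity over real time is not recursively enumerable, and two kinds of completeness theorem are used instead of an outright axiomatisation. One replaces the reals by abstract frames, as Dutertre \cite{Dut95} did for finite intervals and Wang and Xu \cite{WX04} did for infinite ones. The other keeps the reals and admits the valid formulas of real-time $\ITL$ as axioms. Hansen and Zhou \cite{HZ92} proved $\DC$ complete in this relative sense.

Probabilistic $\DC$ ($\PDC$) for real time goes back to Dang and Zhou \cite{DZ99}. Guelev \cite{Gue07} recast it as an extension of a probabilistic $\ITL$ with infinite intervals ($\PITL$). His main theorem is the strong completeness of a proof system for $\PITL$ with respect to abstract frames and finitely additive probabilities. The frame of the resulting model is produced by the proof and cannot be prescribed. For real time he proves completeness of $\PDC$ only relative to real-time $\PITL$, so that all valid reasoning about probabilities is taken for granted. His axioms for global probability are shown to enforce the law of total probability up to infinitesimals, with no completeness theorem for real-valued models. In his concluding remarks he points out an obstacle to axiomatising countable additivity. He also argues, from the failure of interpolation and compactness, that no finitary system for $\PDC$ can be complete relative to non-probabilistic real-time $\ITL$. We know of no later work on these questions. The completeness theorems for related logics with real-valued probabilities, such as the first-order logics of \cite{OR00} and the propositional temporal logics with countably additive semantics of \cite{DO24}, use infinitary rules.

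In this paper we prove a completeness theorem in which the frame can be prescribed. For \emph{every} class $\K$ of frames, one fixed system of axioms and rules, together with the $\ITL$ formulas valid on $\K$, derives exactly the $\PITL$ formulas valid on $\K$ (Theorem~\ref{main}). The class of all frames gives strong completeness for the abstract semantics again. Other choices give real or discrete time with real probabilities. For real probabilities, a continuity axiom yields completeness for countably additive models, and one of Guelev's two axioms for global probability then yields completeness for the exact law of total probability (Theorem~\ref{sigma}). All three results extend to $\PDC$ (Theorem~\ref{pdc}). In particular, the system which was thought impossible exists.

Our system keeps Guelev's axioms and rule for probability and adds two devices, both written with ordinary auxiliary symbols. The first is a supply of \emph{names} for behaviours, with an axiom saying that an event of non-zero probability contains a named continuation of the present behaviour. This axiom is a quantified form of the formulas which Guelev adds to the diagram of his model, and it removes the need for interpolation. The notation $@_z$ and its two rules come from hybrid logic \cite{BRV01,SP10}. The second device is a \emph{satisfaction predicate}, which lets finitely many axioms speak about all events and removes the need for compactness. The use of such a predicate for finite axiomatisation is due to Kleene \cite{Kle52} and Craig and Vaught \cite{CV58}. The resulting reduction to $\ITL$ is in the spirit of Abadi and Halpern's result \cite{AH94} that first-order probability logic has the complexity of analysis with free predicate symbols.

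\subsubsection*{Structure of the paper}

Section~\ref{prelim} fixes the semantics. Section~\ref{system} presents the proof system and shows its correctness, and Section~\ref{compl} proves its completeness. Section~\ref{real} treats countable additivity and global probability, and Section~\ref{dc} treats $\PDC$. We end with the limits of the results.

\section{Preliminaries}\label{prelim}

\subsection{$\ITL$ with infinite intervals}

Vocabularies are countable and have two sorts, \emph{durations} and \emph{probabilities}. Each symbol is \emph{rigid} or \emph{flexible}. The mandatory symbols are equality, the rigid symbols $0,\infty,+$ for durations and $0,1,+$ for probabilities, and the flexible duration constant $\ell$. Formulas are built from $\bot$ and atomic formulas by $\Rightarrow$, $\exists$ and the modality \emph{chop}, written $(\varphi;\psi)$.

A \emph{frame} $F=\langle T,D,U,m\rangle$ \cite[Sections 1.1 and 2.2]{Gue07} has the following components.
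\begin{itemize}
\item $T$ is a linear order with a greatest element $\infty$ and some other element. An \emph{interval} is a set $[\tau_1,\tau_2]$ with $\tau_1\le\tau_2$ and $\tau_1<\infty$. It is \emph{infinite} if $\tau_2=\infty$ and \emph{finite} otherwise.
\item $D$ is a monoid in which $x+y=0$ implies $x=y=0$, and $x+y=\infty$ iff $x=\infty$ or $y=\infty$. Elements other than $\infty$ can be cancelled on either side. Of any two elements, one is a left summand of the other and one is a right summand of the other.
\item $m$ maps intervals to $D$. It is additive, injective in the right end point, and equal to $\infty$ just at the infinite intervals. If $m([\tau_1,\tau_2])=x+y$, then $m([\tau_1,\tau])=x$ for some $\tau$.
\item $U$ is a commutative cancellative monoid with an element $1\ne0$. In it $x+y=0$ implies $x=y=0$, and of any two elements one is a summand of the other.
\end{itemize}
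In both sorts $x\le y$ means $\exists z(x+z=y)$. A frame may carry finitely many further operations, whose symbols then count as mandatory.

We use three consequences of these conditions. First, for $\tau<\infty$ the \emph{distance} $\tau'\mapsto m([\tau,\tau'])$ is an order isomorphism of $\{\tau':\tau'\ge\tau\}$ onto $D$. Second, the numerals $\bar n=1+\dots+1$ are distinct in $U$, so the set
\[C=D\times U\]
of \emph{codes} is infinite. Third, $\tau'\mapsto m([\tau',\tau])$ is injective on $\{\tau':\tau'\le\tau\}$ by cancellation, so $|T|\le|C|$.

An \emph{interpretation} gives each rigid symbol one meaning and each flexible symbol a meaning at every interval. The meaning of $\ell$ is $m$. Variables are rigid and get their values from a \emph{valuation}, which we usually leave implicit. The formula $(\varphi;\psi)$ holds at $[\tau_1,\tau_2]$ if, for some $\tau<\infty$ in this interval, $\varphi$ holds at $[\tau_1,\tau]$ and $\psi$ holds at $[\tau,\tau_2]$. The definable modality $\Box$ means ``at all subintervals''. We write $\forall\varphi$ for the universal closure of $\varphi$.

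\subsection{Probabilistic $\ITL$}

$\PITL$ adds a term $p(\psi)$ of the probability sort for every formula $\psi$.

\begin{defi}
A \emph{model} on $F$ is a tuple $M=\langle F,\W,I,\A,P\rangle$. Here $\W$ is a non-empty set of \emph{behaviours}, the interpretations $I^w$, $w\in\W$, agree on rigid symbols, and $\A$ is an algebra of subsets of $\W$. For $w\in\W$ and $\tau<\infty$, the function $P^w(\tau,\cdot):\A\to U$ is finitely additive and $P^w(\tau,\W)=1$.

Write $w\equiv_\tau v$ if $I^w$ and $I^v$ agree at all intervals which end no later than $\tau$, and $P^w(\tau',\cdot)=P^v(\tau',\cdot)$ for all $\tau'\le\tau$. We require that $P^w(\tau,\cdot)$ be \emph{concentrated} on the $\equiv_\tau$-class of $w$, that is, vanish on the members of $\A$ which are disjoint from that class.

The \emph{event} of $\psi$ from $\tau_1$, under a given valuation, is
\[\sem{\psi}_{\tau_1}=\{v\in\W: M,v,[\tau_1,\infty]\models\psi\}.\]
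All events are required to be in $\A$. The value of $p(\psi)$ at $w,[\tau_1,\tau]$ is $P^w(\tau,\sem{\psi}_{\tau_1})$ if $\tau<\infty$. If $\tau=\infty$, it is $1$ when $w\in\sem{\psi}_{\tau_1}$ and $0$ otherwise. The other clauses are those of $\ITL$ for $I^w$.
\end{defi}

This is the semantics of \cite[Section 2.2]{Gue07}, in its amended form, with valuations kept apart from behaviours. Events are intersected there with the $\equiv_\tau$-class of $w$, which by concentration does not affect their probabilities. An induction on formulas shows that
\begin{equation}\label{adapted}
\text{if $w\equiv_\tau v$, then $w$ and $v$ satisfy the same formulas at intervals ending no later than $\tau$.}
\end{equation}

\subsection{Normal formulas}

A \emph{code variable} is a pair of variables, one of each sort, and so ranges over $C$. Symbols with arguments or values in $C$ or $C^2$ are abbreviations in the same way. Where a code stands in the place of a duration or a probability, its component of that sort is meant.

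Fix code variables $x_0,x_1,\dots$. The \emph{basic} formulas are $\bot$, the equalities between variables, and the formulas $R(\vec x)$ and $g(\vec x)=y$, where $R$ is a relation symbol and $g$ is a function symbol or a constant. The \emph{normal} formulas are built from basic formulas in the variables $x_i$ by $\Rightarrow$, chop, $\exists x_i$, and the formation of $p(\chi)=x_i$ from $\chi$. By unnesting terms and renaming variables, every formula is equivalent to a normal one. Hence it suffices to check that the events of normal formulas are in $\A$.

\subsection{Adding a past to a model}

A formula says nothing about the time before its reference interval, so we will construct models from some time $\tau_0<\infty$ onwards. Let $F_{\tau_0}$ be $F$ with the points before $\tau_0$ removed.

\begin{lem}\label{past}
Every model $M$ on $F_{\tau_0}$ extends to a model on $F$ with the same $\W$ and $\A$, and with the same truth values at the intervals of $F_{\tau_0}$.
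\end{lem}

\begin{proof}
Put $P^w(\tau,\cdot)=P^w(\tau_0,\cdot)$ for $\tau<\tau_0$. At intervals which start before $\tau_0$, give all flexible symbols except $\ell$ the constant value $0$ or false. Then $\equiv_\tau$ is unchanged for $\tau\ge\tau_0$ and contains $\equiv_{\tau_0}$ for $\tau<\tau_0$. So concentration is preserved.

It remains to show that the events from any $\tau_1<\tau_0$ are in $\A$. Let $d=m([\tau_1,\tau_0])$. Represent an interval within $[\tau_1,\infty]$ by the distances $r\le r'$ of its end points from $\tau_1$. A point at distance $r$ belongs to $F_{\tau_0}$ iff $r=d+s$ for some $s$, and then $s$ is its distance from $\tau_0$. By induction on a normal formula $\chi$ we find a formula $\chi^*(d,r,r')$ which holds at $w,[\tau_0,\infty]$ in $M$ iff $\chi$ holds at $w$ and the interval represented by $r,r'$.

A basic formula is evaluated at a definable subinterval of $[\tau_0,\infty]$ if $r\ge d$. If $r<d$, it is decided by the rigid symbols, the constant values and the length of the interval. The translation commutes with $\Rightarrow$ and $\exists$, and chop becomes a quantifier over the distance of the chopping point. For $p(\chi)=x$, let $\eta$ be $\chi^*(d,r,\infty)$. If $r'=\infty$, use $(\eta\wedge x=1)\vee(\neg\eta\wedge x=0)$. Otherwise use $(\ell=s\wedge p(\eta)=x;\top)$, where $s$ is defined by $s=0$ if $r'\le d$ and by $d+s=r'$ if $r'>d$. Thus every new event is an event of $M$.
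\end{proof}

\section{A proof system for $\PITL$}\label{system}

Fix a vocabulary $\Lv$ and a class $\K$ of frames. The formulas to be proved are written in $\Lv$. Their proofs may use auxiliary symbols and a separate supply of auxiliary variables.

\subsection{Auxiliary symbols}

Below, $i$ and $j$ range over $U$, and $a,f,g,x,z,z'$ range over $C$. We add the following rigid function symbols with values in $C$:
\[a[i],\quad a[i:=x],\quad \mathit{at}_\alpha(i_1,\dots,i_k),\quad \mathit{imp}(f,g),\quad \mathit{chop}(f,g),\quad \mathit{ex}(i,f),\quad \mathit{pr}(i,f).\]
The first two read and update a valuation. The others build normal formulas. There is one symbol $\mathit{at}_\alpha$ for each form $\alpha$ of basic formula of $\Lv$, with $k$ the number of its argument places. We also add a flexible relation symbol $\Sat(f,a)$, to be read as ``the formula $f$ holds under the valuation $a$''. The letters $c,c',e$ stand for pairs $(f,a)$, and we write $\Sat(c)$.

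A formula $\psi$ is \emph{admissible} if auxiliary symbols occur in it only within atoms $\Sat(t,t')$, where $t$ and $t'$ are built from rigid auxiliary symbols and from variables which are not bound in $\psi$. All formulas of $\Lv$ are admissible. \emph{We form $p(\psi)$ only for admissible $\psi$.} The formulas obtained so far are called \emph{plain}.

As in \cite[Section 4]{Gue07}, let $\mathsf t(\beta)$ be the $\ITL$ formula obtained by replacing each outermost term $p(\psi)$ in $\beta$ by $\mathsf p_\psi(\vec x)$. Here $\mathsf p_\psi$ is a new flexible symbol and $\vec x$ lists the free variables of $\psi$. Finally, for each flexible symbol $s\ne\ell$, including $\Sat$ and the $\mathsf p_\psi$, we add a flexible symbol $s^\circ$ with an extra argument in $C$. If $\beta$ is plain and $z$ does not occur in it, then
\[@_z\beta\quad\text{abbreviates $\mathsf t(\beta)$ with every such $s(\dots)$ replaced by $s^\circ(z,\dots)$.}\]
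This is an $\ITL$ formula, to be read as ``$\beta$ holds in the behaviour named $z$''. By definition $@_z$ commutes with the connectives, the quantifiers and chop. We put
\[z\approx z'\ \rightleftharpoons\ \Box\forall c\,(@_z\Sat(c)\Leftrightarrow @_{z'}\Sat(c)).\]

\subsection{The system}

\noindent\emph{Interval logic.} The axioms $\ITL_\K$ are the formulas $\beta$ such that $\mathsf t(\beta)$ is valid in $\ITL$ on all frames from $\K$. The rules are modus ponens, $\beta/\forall x\beta$ and $\beta/\Box\beta$.

\medskip\noindent\emph{Probability.} These are the axioms and the rule of \cite[Section 3]{Gue07}, for plain formulas, with the value $0$ made explicit in $P_\infty$.
\[
\begin{array}{ll}
(P_;) & (\ell=u;p(\psi)=y)\Rightarrow p((\ell=u;\psi))=y\\[2pt]
(P_\infty) & \ell=\infty\Rightarrow(\psi\wedge p(\psi)=1)\vee(\neg\psi\wedge p(\psi)=0)\\[2pt]
(P_\bot),(P_\top) & p(\bot)=0,\qquad p(\top)=1\\[2pt]
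(P_+) & p(\psi)+p(\chi)=p(\psi\vee\chi)+p(\psi\wedge\chi)\\[4pt]
(P_\le) & \dfrac{(\varphi;\ell=\infty)\Rightarrow(\psi\Rightarrow\chi)}{\varphi\wedge\ell\ne\infty\Rightarrow p(\psi)\le p(\chi)}
\end{array}
\]

\noindent\emph{Satisfaction.} The first axiom is the usual one for arrays, and the others are Tarski's clauses.
\[
\begin{array}{ll}
(S0) & (i=j\Rightarrow a[i:=x][j]=x)\wedge(i\ne j\Rightarrow a[i:=x][j]=a[j])\\[2pt]
(S1) & \Sat(\mathit{at}_\alpha(i_1,\dots,i_k),a)\Leftrightarrow\alpha(a[i_1],\dots,a[i_k])\\[2pt]
(S2) & \Sat(\mathit{imp}(f,g),a)\Leftrightarrow(\Sat(f,a)\Rightarrow\Sat(g,a))\\[2pt]
(S3) & \Sat(\mathit{chop}(f,g),a)\Leftrightarrow(\Sat(f,a);\Sat(g,a))\\[2pt]
(S4) & \Sat(\mathit{ex}(i,f),a)\Leftrightarrow\exists x\,\Sat(f,a[i:=x])\\[2pt]
(S5) & \Sat(\mathit{pr}(i,f),a)\Leftrightarrow p(\Sat(f,a))=a[i]
\end{array}
\]

\noindent\emph{Names.} Here $\beta$ is plain, $\psi$ is admissible, and $y,z,z'$ occur in neither.
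\[
\begin{array}{ll}
(W) & \ell=\infty\wedge(\ell=y\wedge @_z(p(\psi)\ne0);\top)\Rightarrow\exists z'\bigl(@_{z'}\psi\wedge(\ell=y\wedge z\approx z';\top)\bigr)\\[6pt]
(@),(\mathit{Name}) & \dfrac{\beta}{@_z\beta}\ ,\qquad\dfrac{@_z\beta}{\beta}
\end{array}
\]
We write $\vdash_\K\beta$ if $\beta$ has a finite derivation. Only the axioms $\ITL_\K$ depend on $\K$.

\subsection{A useful theorem}

Let $\psi\oplus\chi$ abbreviate $\neg(\psi\Leftrightarrow\chi)$. For admissible $\psi$ and $\chi$, the system proves
\[\Ext(\psi,\chi):\qquad \ell\ne\infty\wedge p(\psi\oplus\chi)=0\Rightarrow p(\psi)=p(\chi).\]
Indeed, $P_\le$ with $\varphi=\top$ shows that, when $\ell\ne\infty$, $p$ is monotone with respect to tautological implication. So $p(\psi)$ and $p(\chi)$ both lie between $p(\psi\wedge\chi)$ and $p((\psi\wedge\chi)\vee(\psi\oplus\chi))$. By $P_+$ the latter is at most $p(\psi\wedge\chi)+p(\psi\oplus\chi)$.

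\subsection{Correctness}

A \emph{standard expansion} of a model $M$ for $\Lv$ is obtained in two steps.

First, consider the normal formulas of $\Lv$ written with variables $x_i$, $i\in U$. There are at most $|C|$ of them, so we can fix a map of $C$ onto them. Fix also a bijection between $C$ and the set of the maps $U\to C$ which equal $(0,0)$ at all but finitely many points. Through these two maps, interpret the rigid auxiliary symbols as the operations they are named after, and interpret $\Sat$ as satisfaction in $M$. Under a given valuation, each atom $\Sat(t,t')$ of an admissible formula $\psi$ stands for one fixed formula of $\Lv$ with parameters. Hence the events of $\psi$ are events of $M$, and $p(\psi)$ has a value. Property (\ref{adapted}) extends to plain formulas.

Second, call $\W_0\subseteq\W$ \emph{closed} if the following holds. Whenever $w\in\W_0$ and $p(\psi)$ is non-zero at $w$ and a finite interval $[\tau_1,\tau]$ under some valuation, there is a $v\in\W_0\cap\sem{\psi}_{\tau_1}$ with $v\equiv_\tau w$. By concentration such a $v$ exists in $\W$. Each $w$ gives rise to at most $|C|$ requirements. Closing off in $\omega$ steps, we see that every behaviour belongs to a closed set of size at most $|C|$. Choose a map $\nu:C\to\W$ with closed range, and interpret $s^\circ(z,\dots)$ as $s(\dots)$ in the behaviour $\nu(z)$. Then $@_z\beta$ holds at $\sigma$ iff $\beta$ holds at $\nu(z),\sigma$.

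\begin{lem}\label{sound}
If $\vdash_\K\beta$, then $\beta$ holds at all behaviours and intervals, under all valuations, in every standard expansion of every model on a frame from $\K$.
\end{lem}

\begin{proof}
We use induction on derivations. For a fixed $w$, reading each $\mathsf p_\psi$ as the value of $p(\psi)$ gives an $\ITL$ interpretation. This accounts for the axioms and rules of interval logic. The axioms for probability and satisfaction and the rule $@$ are immediate from the definitions. Axiom $W$ follows from closedness and (\ref{adapted}).

For $P_\le$, let $\varphi$ hold at $w$ and a finite interval $[\tau_1,\tau]$. By (\ref{adapted}), every $v\equiv_\tau w$ satisfies $(\varphi;\ell=\infty)$ at $[\tau_1,\infty]$, and hence $\psi\Rightarrow\chi$. By concentration $P^w(\tau,\sem{\psi\wedge\neg\chi}_{\tau_1})=0$, which gives the conclusion.

For $\mathit{Name}$, note that the truth of a plain formula does not depend on $\nu$, and that $\nu$ can be chosen with any given behaviour in its range.
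\end{proof}

\section{Completeness of the proof system for $\PITL$}\label{compl}

Let $\Gamma$ be a set of formulas of $\Lv$. We single out a set $\Ax(\Gamma)$ of probability-free theorems. We then turn an $\ITL$ interpretation which satisfies them into a $\PITL$ model on the same frame.

\subsection{The set $\Ax(\Gamma)$}

Let $\Lv_\Gamma$ consist of the mandatory symbols and the symbols of $\Gamma$. Let $c$ be the pair of variables $(f,a)$ from $S5$. The set $\Psi_0$ consists of the arguments of all probability terms which occur in $\Gamma$, at any depth, and the formulas
\[\bot,\quad\top,\quad\Sat(c),\quad\Sat(c'),\quad\Sat(c)\wedge\Sat(c'),\quad\Sat(c)\vee\Sat(c').\]
Let $u$, $y$ and $e$ be fresh, and put $\Psi=\Psi_0\cup\{(\ell=u;\psi):\psi\in\Psi_0\}$. The set $\Ax(\Gamma)$ consists of the formulas $\Box\forall @_z\beta$, where $\beta$ is one of
\begin{itemize}
\item $S0$--$S5$, with $S1$ taken for the basic formulas of $\Lv_\Gamma$;
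\item $P_\bot$, $P_\top$, and $P_+$ for $\Sat(c)$ and $\Sat(c')$;
\item $P_;$ and $P_\infty$ for $\psi\in\Psi_0$, and $\Ext(\psi,\Sat(e))$ for $\psi\in\Psi$;
\end{itemize}
together with the universal closures of the instances of $W$ for $\psi\oplus\Sat(e)$, $\psi\in\Psi$. All these formulas are theorems for every $\K$. If $\Gamma$ is finite, then so is $\Ax(\Gamma)$. Put
\[\Gamma^@=\{\ell=\infty\}\cup\{@_z\gamma:\gamma\in\Gamma\}\cup\Ax(\Gamma).\]

\begin{prop}\label{reduction}
For every frame $F$, the set $\Gamma$ is satisfiable at an infinite interval in a $\PITL$ model on $F$ iff $\Gamma^@$ is satisfiable in $\ITL$ on $F$.
\end{prop}

The implication from left to right follows from Lemma~\ref{sound}, with a map $\nu$ whose range contains the behaviour satisfying $\Gamma$. The next two subsections prove the converse.

\subsection{The values of probability terms}

Let an $\ITL$ interpretation $J$ on $F$ satisfy $\Gamma^@$ at $[\tau_0,\infty]$, with $w_0$ as the value of $z$. Until Lemma~\ref{past} is applied, all intervals are intervals of $F_{\tau_0}$.

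For $w\in C$ and plain $\beta$, write $w,\sigma\Vdash\beta$ if $J$ satisfies $@_z\beta$ at $\sigma$ with $z:=w$. The \emph{$J$-value} of $p(\psi)$ at $w,\sigma$ is the value of $\mathsf p_\psi^\circ(w,\vec x)$ at $\sigma$. Put
\[\|\psi\|_{\tau_1}=\{v\in C:v,[\tau_1,\infty]\Vdash\psi\}.\]
For $\tau<\infty$, let $[w]_\tau$ be the set of all $v$ such that $J$ satisfies $w\approx v$ at $[\tau_0,\tau]$. For $c_1\in C^2$, let $\|c_1\|$ be $\|\Sat(e)\|_{\tau_0}$ and let $\mu(w,\tau,c_1)$ be the $J$-value of $p(\Sat(e))$ at $w,[\tau_0,\tau]$, both with $e:=c_1$.

\begin{lem}\label{values}
Let $\tau_0\le\tau_1\le\tau<\infty$. Suppose that $\psi\in\Psi_0$, or that $\psi\in\Psi$ and $\tau_1=\tau_0$. If, under a given valuation,
\[\|\psi\|_{\tau_1}\cap[w]_\tau=\|c_1\|\cap[w]_\tau,\]
then the $J$-value of $p(\psi)$ at $w,[\tau_1,\tau]$ is $\mu(w,\tau,c_1)$.
\end{lem}

\begin{proof}
First let $\tau_1=\tau_0$, and put $e:=c_1$. If the two values differ, then by $\Ext$ the $J$-value of $p(\psi\oplus\Sat(e))$ at $w,[\tau_0,\tau]$ is not $0$. Axiom $W$ with $y:=m([\tau_0,\tau])$ gives a member of $[w]_\tau$ which lies in exactly one of $\|\psi\|_{\tau_0}$ and $\|c_1\|$. This contradicts the assumption.

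For $\psi\in\Psi_0$ and arbitrary $\tau_1$, put $u:=m([\tau_0,\tau_1])$. Then $\|\psi\|_{\tau_1}=\|(\ell=u;\psi)\|_{\tau_0}$. By $P_;$, the $J$-value of $p(\psi)$ at $w,[\tau_1,\tau]$ is that of $p((\ell=u;\psi))$ at $w,[\tau_0,\tau]$. The first case now applies.
\end{proof}

Each normal formula $\chi$ of $\Lv_\Gamma$ is described by a closed term built from $\mathit{at}_\alpha,\mathit{imp},\mathit{chop},\mathit{ex},\mathit{pr}$ and numerals, where $\bar n$ stands for $x_n$. Let $\code\chi$ be the value of this term in $J$. The pairs $(\code\chi,a)$, $a\in C$, are called \emph{standard}. By $S0$, any finitely many of the values $a[\bar n]$ can be prescribed.

\begin{lem}\label{rename}
Let $\chi$ be a normal formula of $\Lv_\Gamma$.
\begin{enumerate}
\item Let $\chi'$ be obtained from $\chi$ by a permutation $\rho$ of the indices of the variables, and let $a'[\overline{\rho(n)}]=a[\bar n]$ whenever $x_n$ is free in $\chi$. Then, for all $w$ and $\sigma$, $w,\sigma\Vdash\Sat(\code\chi,a)$ iff $w,\sigma\Vdash\Sat(\code{\chi'},a')$.
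\item For all $a$ and $\tau_1$ there is a standard pair $c_1$ with $\|\Sat(\code\chi,a)\|_{\tau_1}=\|c_1\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) for $\chi$ follows from part (1) for $\chi$. Take a variable $x_n$ which does not occur in $\chi$, and put
\[c_1=\bigl(\code{(\ell=x_n;\chi)},\ a[\bar n:=(m([\tau_0,\tau_1]),0)]\bigr).\]
Then apply $S0$, $S1$, $S3$, and (1) with $\rho$ the identity.

We prove (1) by induction on $\chi$. Basic formulas, $\Rightarrow$, chop and $\exists$ are handled by $S0$--$S4$. Let $\chi$ be $p(\chi_1)=x_n$. By $S5$ it suffices to show that $p(\Sat(c))$ has the same $J$-value at $w,\sigma$ for $c:=(\code{\chi_1},a)$ and for $c:=(\code{\chi_1'},a')$. If $\sigma$ is infinite, this follows from $P_\infty$ and the induction hypothesis. Let $\sigma=[\tau_1,\tau]$ be finite. By the induction hypothesis both choices of $c$ give the same set $\|\Sat(c)\|_{\tau_1}$, and by (2) for $\chi_1$ this set has the form $\|c_1\|$. By Lemma~\ref{values} both values are $\mu(w,\tau,c_1)$.
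\end{proof}

\subsection{The model $M$}

Let $\E=\{\|c_1\|:c_1\text{ is standard}\}$. By Lemma~\ref{rename}(1) we can rename the variables of two standard pairs apart and give the pairs a common second component. Hence, by $S2$ and by $S1$ for $\bot$, $\E$ is an algebra of subsets of $C$. For standard $c_1$ put
\[P^w(\tau,\|c_1\|)=\mu(w,\tau,c_1).\]
By Lemma~\ref{values} for $\Sat(c)$, the right-hand side depends only on $w$, $\tau$ and $\|c_1\|\cap[w]_\tau$. In particular $P$ is well defined. For $\psi,\tau_1,\tau$ as in that lemma we now have:
\begin{equation}\label{key}
\text{if $\|\psi\|_{\tau_1}\in\E$, then the $J$-value of $p(\psi)$ at $w,[\tau_1,\tau]$ is $P^w(\tau,\|\psi\|_{\tau_1})$.}
\end{equation}
Apply (\ref{key}) to the six formulas displayed in the definition of $\Psi_0$. Then $P_\bot$, $P_\top$ and $P_+$ say that $P^w(\tau,\cdot)$ is a finitely additive probability function on $\E$. It vanishes on the members of $\E$ which are disjoint from $[w]_\tau$.

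Let $M=\langle F_{\tau_0},C,I,\E,P\rangle$. Here $I^w$ agrees with $J$ on the rigid symbols of $\Lv_\Gamma$, and interprets each flexible $s\ne\ell$ of $\Lv_\Gamma$ as $s^\circ(w,\dots)$. The symbols of $\Lv\setminus\Lv_\Gamma$ get the constant value $0$ or false, and so create no further events.

\begin{lem}[Truth Lemma]\label{truth}
$M$ is a model, and the following hold for all $w$ and $\sigma$.
\begin{enumerate}
\item If $\chi$ is a normal formula of $\Lv_\Gamma$, then $w,\sigma\Vdash\Sat(\code\chi,a)$ iff $M,w,\sigma\models\chi$ under the valuation $x_n\mapsto a[\bar n]$.
\item Let $\beta$ be an admissible formula whose symbols from $\Lv$ are in $\Lv_\Gamma$, and all of whose probability terms have their arguments in $\Psi_0$. Suppose that the arguments of $\Sat$ in $\beta$ evaluate to standard pairs. Then $w,\sigma\Vdash\beta$ iff $M,w,\sigma\models\beta$, where the atoms with $\Sat$ on the right are read as in (1).
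\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by induction on $\chi$. Once (1) holds for $\chi$, Lemma~\ref{rename}(2) shows that the events of $\chi$ are in $\E$, so that $p(\chi)$ is defined in $M$. The step for $p(\chi)=x_n$ uses $S5$, together with (\ref{key}) for $\Sat(c)$ at finite intervals and $P_\infty$ at infinite ones. The other steps use $S0$--$S4$. It follows that $\E$ is exactly the set of the events of $M$.

Next we check concentration. Let $v\in[w]_\tau$. By (1), $v$ and $w$ satisfy the same normal formulas, under all valuations, at all subintervals of $[\tau_0,\tau]$. The basic formulas show that $I^v$ and $I^w$ agree at these intervals. Every member of $\E$ has the form $\sem\chi_{\tau_0}$, so the formulas $p(\chi)=x_n$ show that $P^v(\tau',\cdot)=P^w(\tau',\cdot)$ for $\tau'\le\tau$. Thus $[w]_\tau$ is contained in the $\equiv_\tau$-class of $w$, and $M$ is a model.

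Part (2) is proved by induction on the terms and subformulas of $\beta$. The arguments of $\Sat$ remain standard, because their variables are not bound in $\beta$. For a term $p(\psi)$, the induction hypothesis gives $\|\psi\|_{\tau_1}=\sem\psi_{\tau_1}\in\E$. Then (\ref{key}) applies at finite intervals and $P_\infty$ at infinite ones.
\end{proof}

By part (2), $M,w_0,[\tau_0,\infty]\models\gamma$ for all $\gamma\in\Gamma$. Lemma~\ref{past} extends $M$ to $F$. This completes the proof of Proposition~\ref{reduction}.

\subsection{The completeness theorem}

A set $\Gamma$ is \emph{$\K$-consistent} if $\vdash_\K\neg\bigwedge\Gamma_0$ holds for no finite $\Gamma_0\subseteq\Gamma$. We call $\ITL$ \emph{compact on $\K$} if a countable set of $\ITL$ formulas is satisfiable on a frame from $\K$ whenever each of its finite subsets is.

\begin{thm}\label{main}
Let $\K$ be any class of frames.
\begin{enumerate}
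\item A $\PITL$ formula $\varphi$ is valid in all models on frames from $\K$ iff $\vdash_\K\varphi$.
\item Every $\K$-consistent set of formulas, in every vocabulary, has a model on a frame from $\K$ iff $\ITL$ is compact on $\K$.
\end{enumerate}
\end{thm}

\begin{proof}
For a fresh duration variable $b$, put $\gamma^b\rightleftharpoons(b=\infty\wedge\gamma)\vee(\ell=b\wedge\gamma;\top)$ and $\Gamma^b=\{\gamma^b:\gamma\in\Gamma\}$. A set $\Gamma$ is satisfiable in a model iff $\Gamma^b$ is satisfiable in it at an infinite interval.

(1) Correctness is Lemma~\ref{sound}. Let $\varphi$ be valid on $\K$ and let $\Gamma=\{(\neg\varphi)^b\}$. By Proposition~\ref{reduction}, the $\ITL$ formula
\begin{equation}\label{oracle}
\textstyle\bigwedge\Ax(\Gamma)\Rightarrow @_z\bigl(\ell=\infty\Rightarrow\neg(\neg\varphi)^b\bigr)
\end{equation}
is valid on $\K$, so it is an axiom. Its antecedent is a theorem. Modus ponens and $\mathit{Name}$ give $\ell=\infty\Rightarrow\neg(\neg\varphi)^b$. Generalising over $b$ and using $\ITL_\K$, we obtain
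\[\ell=\infty\Rightarrow\varphi\qquad\text{and}\qquad(\neg\varphi;\ell=\infty)\Rightarrow(\top\Rightarrow\bot).\]
From the second formula, $P_\le$ yields $\neg\varphi\wedge\ell\ne\infty\Rightarrow p(\top)\le p(\bot)$. Since $1\le0$ is false in every frame, $P_\top$ and $P_\bot$ give $\ell\ne\infty\Rightarrow\varphi$. Hence $\vdash_\K\varphi$.

(2) Let $\ITL$ be compact on $\K$ and let $\Gamma$ be $\K$-consistent. By (1), each finite subset of $\Gamma$ has a model on a frame from $\K$. By Lemma~\ref{sound}, each finite subset of $(\Gamma^b)^@$ is then satisfiable on $\K$. Compactness and Proposition~\ref{reduction} give a model of $\Gamma$.

Conversely, an $\ITL$ interpretation is a $\PITL$ model with a single behaviour. So a set of $\ITL$ formulas which is finitely satisfiable on $\K$ is $\K$-consistent by Lemma~\ref{sound}, and by assumption it is satisfiable on $\K$.
\end{proof}

A frame with an $\ITL$ interpretation is a many-sorted first-order structure, and both the conditions on frames and the satisfaction of an $\ITL$ formula are first-order. So $\ITL$ is compact on the class of all frames. For this class $\ITL_\K$ is recursively axiomatisable (see \cite{WX04}), and part (2) is strong completeness for the abstract semantics. Even here the conclusion can be strengthened.

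\begin{cor}
Every satisfiable set of formulas has a model in which each countable cover of a member of $\A$ by members of $\A$ has a finite subcover. In particular, the probability functions of this model are countably additive on $\A$.
\end{cor}

\begin{proof}
Take an interpretation which satisfies $(\Gamma^b)^@$, and let $J$ be its ultrapower by a non-principal ultrafilter on $\omega$. Then $J$ is $\aleph_1$-saturated. The members of the algebra $\E$ constructed from $J$ are definable in $J$ with parameters, which gives the covering property.
\end{proof}

\section{Countable additivity and global probability}\label{real}

We now turn to measures on $\sigma$-algebras with values in the reals. A frame is \emph{real-valued} if $U$ is $[0,\infty)$ with addition and multiplication, and $|D|\le2^{\aleph_0}$. This covers real time and discrete time.

\begin{defi}
A model on a real-valued frame is \emph{countably additive} if $\A$ is a $\sigma$-algebra and every $P^w(\tau,\cdot)$ is countably additive. It is \emph{coherent} if, in addition, the functions $v\mapsto P^v(\tau,A)$ are $\A$-measurable and
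\begin{equation}\label{tower}
P^w(\tau,A)=\int P^v(\tau',A)\,P^w(\tau,dv)\qquad\text{for all $w$, $A\in\A$ and $\tau\le\tau'<\infty$.}
\end{equation}
\end{defi}

Equation (\ref{tower}) is the law of total probability which is approximated in \cite[Section 5]{Gue07}. If $B\in\A$ is a union of $\equiv_{\tau'}$-classes, then concentration gives $P^v(\tau',A\cap B)=1_B(v)P^v(\tau',A)$. So in a coherent model
\begin{equation}\label{cond}
P^w(\tau,A\cap B)=\int_B P^v(\tau',A)\,P^w(\tau,dv).
\end{equation}
That is, the later probability functions are conditional probabilities, given the past, of the earlier ones.

\subsection{The additional axioms}

\begin{lem}\label{seq}
There is a rigid sentence $\Seq$ in further auxiliary symbols, among them a predicate $\Nat$ on $U$ and a function $(d)_k$ from $U^2$ to $C^2$, with the following properties on every real-valued frame. It is satisfiable. Whenever it holds, $\Nat$ denotes $\mathbb N$, and every sequence of elements of $C^2$ has the form $k\mapsto(d)_k$ for some $d\in U$.
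\end{lem}

\begin{proof}
The sentence has three parts. The first says that $\Nat(0)$ holds, that $\Nat$ fails strictly between $0$ and $1$, and that $\Nat(x)\Leftrightarrow\Nat(x+1)$. This determines $\Nat$. The second consists of the recursion equations for $3^k$ on $\Nat$. It makes the set
\[X_d=\{k\in\mathbb N:\lfloor 3^kd\rfloor\equiv1\pmod 3\}\]
definable from $d$. Every $X\subseteq\mathbb N$ equals $X_d$ for $d=\sum_{k\in X}3^{-k}$. The third part says that a function $h:U\to C^2$ is onto, and that, for $k\in\mathbb N$,
\[(d)_k=h(d')\quad\text{whenever}\quad X_{d'}=\{j\in\mathbb N:(k+j)^2+k\in X_d\}.\]
As $|C^2|=2^{\aleph_0}$, this can be satisfied with $h(d)$ depending only on $X_d$. The map $(k,j)\mapsto(k+j)^2+k$ is injective. So, given a sequence $h(d_0),h(d_1),\dots$, we can take a $d$ with $X_d=\{(k+j)^2+k:k\in\mathbb N,\ j\in X_{d_k}\}$.
\end{proof}

For admissible $\psi$, which may contain the variable $k$ free but does not contain $n$ or $x$, put
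\[\psi_{\le n}\rightleftharpoons\forall k(\Nat(k)\wedge k\le n\Rightarrow\psi),\qquad\psi_\omega\rightleftharpoons\forall k(\Nat(k)\Rightarrow\psi).\]
We now also allow Boolean combinations of such formulas and admissible formulas as arguments of $p$. They may be used in $W$ and in all well-formed instances of the axioms and the rule for probability. The derivation of $\Ext$ is unchanged. The system $\vdash^\sigma_\K$ adds $\Seq$ and the continuity axiom
\[(P_\sigma)\qquad\forall n\bigl(\Nat(n)\Rightarrow x\le p(\psi_{\le n})\bigr)\Rightarrow x\le p(\psi_\omega).\]
The system $\vdash^g_\K$ further adds the following axiom of \cite[Section 5]{Gue07}, for admissible $\theta$ and $\psi$:
\[
\begin{array}{ll}
(\overline P)\quad & \ell\le y\wedge p((\ell=y\wedge\theta\wedge p(\psi)>x;\top))=0\Rightarrow{}\\[2pt]
& \qquad p((\theta\wedge\ell=y;\top)\wedge\psi)\le x\cdot p((\theta\wedge\ell=y;\top)).
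\end{array}
\]

\subsection{Completeness}

\begin{thm}\label{sigma}
Let $\K$ be a class of real-valued frames and let $\varphi$ be a $\PITL$ formula.
\begin{enumerate}
\item $\varphi$ is valid in all countably additive models on frames from $\K$ iff $\vdash^\sigma_\K\varphi$.
\item $\varphi$ is valid in all coherent models on frames from $\K$ iff $\vdash^g_\K\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Correctness.} Standard expansions are now required to satisfy $\Seq$. The events of the new arguments of $p$ are countable Boolean combinations of events of the model, so they are in $\A$. There are still at most $|C|$ closure requirements for each behaviour. Hence the proof of Lemma~\ref{sound} applies. Axiom $P_\sigma$ is continuity from above.

Consider $\overline P$ at $w,[\tau_1,\tau]$. If $y=\infty$, both probabilities in the conclusion are $0$. Otherwise let $\tau'$ be the point at distance $y$ from $\tau_1$. By the premise, $\tau\le\tau'$. Put $A=\sem\psi_{\tau_1}$ and $B=\sem{(\theta\wedge\ell=y;\top)}_{\tau_1}$. By (\ref{adapted}), $B$ is a union of $\equiv_{\tau'}$-classes. The premise says that $P^v(\tau',A)\le x$ for $P^w(\tau,\cdot)$-almost all $v\in B$. The conclusion follows from (\ref{cond}).

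\medskip
\emph{Completeness.} We enlarge $\Ax(\Gamma)$ by finitely many theorems so that the model in Proposition~\ref{reduction} can be made countably additive, or coherent. The proof of Theorem~\ref{main}(1) then applies without change.

(1) Let $\xi$ be $\Sat((d)_k)$. Add $\xi_{\le n}$ to $\Psi$, together with its instances of $\Ext$ and $W$. Add also $\Seq$, the closure of $W$ for $\xi_\omega$, and $\Box\forall@_z$ applied to $P_\sigma$ for $\xi$. Construct $M$ as in Section~\ref{compl}.

Fix $w$ and $\tau$. We know that $P^w(\tau,X)$ depends only on the trace $X\cap[w]_\tau$. Let $X_0,X_1,\ldots\in\E$ have decreasing traces, and let $P^w(\tau,X_n)\ge\varepsilon>0$ for all $n$. By Lemma~\ref{seq} there is a $d$ such that each $(d)_k$ is standard and $\|(d)_k\|=X_k$. Then $\|\xi_{\le n}\|_{\tau_0}=X_0\cap\dots\cap X_n$. This set is in $\E$ and has the same trace as $X_n$. By (\ref{key}), the $J$-value of $p(\xi_{\le n})$ at $w,[\tau_0,\tau]$ is at least $\varepsilon$ for every $n\in\mathbb N$. By $P_\sigma$ so is the $J$-value of $p(\xi_\omega)$. Now $W$ gives a member of $[w]_\tau\cap\bigcap_kX_k$.

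Thus $P^w(\tau,\cdot)$ induces a countably additive function on the algebra of the traces. By Carath\'eodory's theorem it extends to the $\sigma$-algebra generated by the traces. Let $\A$ be the $\sigma$-algebra generated by $\E$. For $A\in\A$, define $P^w(\tau,A)$ as the measure of $A\cap[w]_\tau$. Two probability measures on $\A$ which agree on $\E$ are equal, so the relations $\equiv_\tau$ do not change. Concentration and all truth values are preserved. We have obtained a countably additive model, and the extension in Lemma~\ref{past} keeps it so.

(2) Take in addition the instance of $\overline P$ in which $\psi$ is $\Sat(c)$ and $\theta$ is $x'\le p(\Sat(c))\wedge p(\Sat(c))<x$. Add the arguments of its probability terms to $\Psi_0$, and add $\Box\forall@_z$ applied to it to $\Ax(\Gamma)$. By Lemma~\ref{truth}(2), it holds throughout $M$ for every standard value of $c$.

Let $A=\|c_1\|$ with $c_1$ standard, let $\tau\le\tau'<\infty$, and put $q(v)=P^v(\tau',A)$. For $N\ge1$ and $0\le j\le N$, let
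\[B_j=\{v:j/N\le q(v)<(j+1)/N\}.\]
This is the event $\sem{(\theta\wedge\ell=y;\top)}_{\tau_0}$ for $c:=c_1$, $x':=j/N$, $x:=(j+1)/N$ and $y:=m([\tau_0,\tau'])$. Hence $B_j\in\E$ for all $N$ and $j$, and $q$ is measurable. The event in the premise of our instance of $\overline P$ is empty. So this instance, at $w,[\tau_0,\tau]$, gives
\[P^w(\tau,A\cap B_j)\le\frac{j+1}{N}\,P^w(\tau,B_j).\]
Summing over $j$, we get $P^w(\tau,A)\le\int q(v)\,P^w(\tau,dv)+1/N$. Let $N\to\infty$, and apply the same inequality to the complement of $A$. This proves (\ref{tower}) for $A\in\E$.

The sets $A\in\A$ for which $v\mapsto P^v(\tau',A)$ is measurable and (\ref{tower}) holds form a monotone class. This class contains $\E$, so it is $\A$. Finally, the extension in Lemma~\ref{past} preserves coherence, because each new instance of (\ref{tower}) is an old instance with $\tau_0$ in place of the earlier time points.
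\end{proof}

\section{Relative completeness for $\PDC$}\label{dc}

Let $F_{\mathbf R}$ be the real-valued frame with $T=\mathbb R\cup\{\infty\}$, $D=[0,\infty]$ and $m([\tau_1,\tau_2])=\tau_2-\tau_1$. A \emph{state expression} $S$ is a Boolean combination of \emph{state variables}, and we identify propositionally equivalent expressions. A $\PDC$ vocabulary has a flexible duration constant $\int S$ for each $S$.

A \emph{$\PDC$ model} is a model on $F_{\mathbf R}$ with the following property. In each behaviour, the state variables denote right-continuous functions $\mathbb R\to\{0,1\}$ with finitely many jumps in each bounded interval, and $\int S$ is the integral of $S$ over the reference interval.

Let $\lceil S\rceil$ abbreviate $\int S=\ell\wedge\ell\ne0$. We add the following axioms to our systems.
\[
\begin{array}{l}
\int\mathbf 0=0,\qquad\int\mathbf 1=\ell,\qquad\int S_1+\int S_2=\int(S_1\vee S_2)+\int(S_1\wedge S_2),\\[3pt]
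(\int S=x;\int S=y)\Rightarrow\int S=x+y,\\[3pt]
\ell=0\vee(\lceil S\rceil;\top)\vee(\lceil\neg S\rceil;\top),\qquad
\ell=0\vee\ell=\infty\vee(\top;\lceil S\rceil)\vee(\top;\lceil\neg S\rceil),\\[3pt]
(DC_\infty)\quad\ell=\infty\wedge x<\int S\Rightarrow(x<\int S;\top).
\end{array}
\]
The first three lines are the axioms of \cite{HZ92} in the form used in \cite{Gue07}. We need the following result, which is the core of the completeness proof in \cite{HZ92} and is reproduced in \cite[Section 8]{Gue07}. \emph{Suppose that the constants $\int S$, for $S$ over a finite set of state variables, satisfy the first three lines at all finite subintervals of $[\tau_0,\infty]$. Then, at these subintervals, they are the integrals determined by an interpretation of the state variables as above.}

Axiom $DC_\infty$ says that the duration over an infinite interval is the limit of the durations over its finite prefixes, as in \cite{ZDL95}. It is absent from \cite{Gue07}, but it cannot be omitted. To see this, let $S^0$ and $S^1$ be the values of $S$ when all state variables are $0$ and $1$, respectively. Put $\int S=S^0\cdot\ell$ at finite intervals and $\int S=S^0\cdot\infty+S^1$ at infinite ones, with $0\cdot\infty=0$. This satisfies the first three lines everywhere. It violates $DC_\infty$ when $S$ is a state variable and $x=0$.

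\begin{thm}\label{pdc}
Let $\K=\{F_{\mathbf R}\}$. With the above axioms added, the systems $\vdash_\K$, $\vdash^\sigma_\K$ and $\vdash^g_\K$ derive exactly the $\PDC$ formulas which are valid in all $\PDC$ models, in all countably additive $\PDC$ models, and in all coherent $\PDC$ models, respectively.
\end{thm}

\begin{proof}
The new axioms hold in every $\PDC$ model, which gives correctness.

For completeness, let $\Gamma$ be finite. Include in $\Lv_\Gamma$ all the constants $\int S$ over the state variables of $\Gamma$. There are finitely many of them. Add $\Box\forall@_z\beta$ to $\Ax(\Gamma)$ for each of the finitely many instances $\beta$ of the new axioms over these constants. By Lemma~\ref{truth}(2), these instances hold at all behaviours and intervals of $M$. By the result just quoted, in each behaviour the constants $\int S$ are integrals of states at finite intervals. At an infinite interval, the second line of axioms shows that $\int S$ is at least the supremum of its values at the finite prefixes. By $DC_\infty$ it is no greater. So $\int S$ is the integral there too.

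Let the remaining state variables be identically $0$. Every duration term then equals one from $\Lv_\Gamma$, so no new events arise.

In Lemma~\ref{past}, let all state variables be $0$ before $\tau_0$, and give the constants $\int S$ the resulting values. At an interval which starts before $\tau_0$, the value of $\int S$ is then $S^0$ times the length of the part before $\tau_0$, plus the value of $\int S$ at the remaining part, if any. This value is definable as required for the basic formulas in that lemma, and it leaves $\equiv_\tau$ unchanged for $\tau\ge\tau_0$. So we obtain a $\PDC$ model of the required kind, and the proof of Theorem~\ref{main}(1) applies.
\end{proof}

\begin{rem}
The axioms $\ITL_\K$ for $\K=\{F_{\mathbf R}\}$ reduce to validity in ordinary one-sorted real-time $\ITL$. Represent $U$ by the finite durations. Treat $1$ and multiplication as rigid symbols, with the hypotheses that $0<1<\infty$ and that, for finite arguments, $x\cdot y$ is finite, $x\cdot(y+z)=x\cdot y+x\cdot z$ and $x\cdot1=x$. A non-negative additive function on $[0,\infty)$ is linear, so these hypotheses define a copy of the real probability domain.
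\end{rem}

\section*{Concluding remarks}

\subsubsection*{The obstacles described in \cite{Gue07}}

The argument against relative completeness assumes that the existence of a branch must be established through $P_\le$, by means of an interpolant which describes the past. Axiom $W$ asserts the existence of the branch directly, and $\Sat$ replaces infinitely many instances of $W$ by finitely many. The obstacle to countable additivity came from the L\"owenheim--Skolem property, which makes the domains countable. It does not arise in Theorem~\ref{sigma}, because the model is built on the given frame.

\subsubsection*{The scope of the results}

Formula (\ref{oracle}) is computable from $\varphi$. So, in each of our three semantics, validity in real-time $\PDC$ is many-one equivalent to validity in real-time $\ITL$. The latter is not recursively enumerable, and therefore a non-effective set of axioms such as $\ITL_\K$ is unavoidable for real time. Theorems~\ref{sigma} and~\ref{pdc} concern single formulas. Strong completeness with finite derivations fails on $F_{\mathbf R}$, where $\ITL$ is not compact. Finally, our derivations use auxiliary symbols. We have not determined whether Guelev's axioms and rule, with only $\ITL_\K$ added, are already complete for real-time $\PITL$.

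\end{document}
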